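\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OM}[1]{{}_{#1}OMOD}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\row}{\operatorname{row}}
\newcommand{\col}{\operatorname{col}}

\begin{document}

\title[Morita's theorem without metric hypotheses]
{Morita's fundamental theorem for C$^*$-algebras without metric hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two C$^*$-algebras are strongly Morita equivalent as soon as
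their categories of left operator modules are equivalent as linear
categories. Blecher proved this for completely contractive functors; we do
not even assume continuity. We also find the form of every linear
equivalence. It is a module Haagerup tensor product, preceded by a
transposition on finitely many elementary direct summands of the algebra.
A contractive equivalence is automatically completely contractive, except
for a transposition when the algebra is itself elementary. An equivalence of
the categories of Banach modules also forces strong Morita equivalence, and
so does Morita equivalence as Banach algebras. No unit or countability
hypothesis is made. The proofs use analytic continuation to extract the square
root of a bimodule, and the noncommutative Khintchine inequality to recover
matrix norms from the linear category.
\end{abstract}

\maketitle

\section{Background, notation and statement of the theorem}

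Morita's theorem recovers an invertible bimodule from a bare equivalence of
module categories. For C$^*$-algebras $\A$ and $\B$ the appropriate invertible
bimodules are Rieffel's \cite{Ri}. In concrete terms, $\A$ and $\B$ are
\emph{strongly Morita equivalent} if they can be represented faithfully on
Hilbert spaces $H$ and $K$ so that some closed $\A$-$\B$-bimodule
$\mathcal Z\subset B(K,H)$ satisfies $[\mathcal Z\mathcal Z^*]=\A$ and
$[\mathcal Z^*\mathcal Z]=\B$. Square brackets around a set denote its
closed linear span. Blecher \cite{Bl} characterized this relation by an
equivalence of the categories of operator modules. His functors are required
to respect all the matrix norms on the spaces of morphisms, and the same is
required in the later versions for nonselfadjoint and for dual operator
algebras \cite{Bl2,Ka}.

Our main result removes this requirement. The linear category of operator
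modules, with no norm or topology on its morphisms, determines a C$^*$-algebra
up to strong Morita equivalence. Apart from one explicit symmetry, it also
determines the matrix norms up to equivalence.

We first fix notation; \cite{BLM} is our reference for operator spaces.
The letters $\A,\B$ denote nonzero C$^*$-algebras, with positive contractive
approximate identities $(e_\alpha)$ and $(f_\beta)$, and $M(\A)$ is the
multiplier algebra. A \emph{Hilbert $\A$-module} will mean a Hilbert space $H$
carrying a nondegenerate $*$-representation of $\A$; it is given the column
operator space structure. For such $H$, and any Hilbert space $L$, we call
\[
I(L,H)=\{T\in B(L,H): \|e_\alpha T-T\|\to0\}
\]
a \emph{standard module}. A (nondegenerate left) \emph{operator module} is an
operator space and left $\A$-module which is completely isometrically
isomorphic to a closed submodule of a standard module. Operator modules and
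completely bounded module maps form the category $\OM{\A}$. It is closed under
closed submodules and quotients. We write $\Hom(V,W)$ for the morphisms. The
norm of a morphism is its completely bounded norm, and
$M_n(\Hom(V,W))=\Hom(V,M_n(W))$. The module Haagerup tensor product
$Y\otimes_{h\A}W$ is the quotient of $Y\otimes_hW$ by the closed span of the
tensors $ya\otimes w-y\otimes aw$.

\begin{definition}
A \emph{linear equivalence} is an equivalence of categories $F$ which is
$\C$-linear on morphisms. A linear equivalence $F:\OM{\A}\to\OM{\B}$ is
\emph{contractive} if it has a quasi-inverse $G$ such that $F$ and $G$ are
contractions on each space of morphisms, and the natural isomorphisms
$GF\cong Id$ and $FG\cong Id$ consist of complete isometries. It is
\emph{completely contractive} if, moreover, $F$ and $G$ are complete
contractions on each space of morphisms.
\end{definition}

Blecher's theorem \cite[Theorem 1.2]{Bl} says that if $F$ is a completely
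contractive equivalence, then $Y=F(\A)$ is a strong Morita equivalence
bimodule and $F\cong Y\otimes_{h\A}-$ completely isometrically. Conversely,
tensoring with such a bimodule is a completely contractive equivalence
\cite{BMP,Bl}.

There are other equivalences. Let $E^{op}$ be the operator space $E$ with the
transposed matrix norms. Then $CB(E_1^{op},E_2^{op})=CB(E_1,E_2)^{op}$. Suppose
that $\A$ is \emph{elementary}, that is, $\A\cong\K(H)$ for a nonzero Hilbert
space $H$. By the converse just quoted, $E\mapsto H^c\otimes_hE$ is a completely
contractive equivalence from operator spaces to $\OM{\A}$. Hence
\[
\tau(H^c\otimes_hE)=H^c\otimes_hE^{op}
\]
defines a contractive self-equivalence of $\OM{\A}$, with $\tau^2\cong Id$
completely isometrically and $\|[\tau(T_{jk})]\|=\|[T_{kj}]\|$. For general
$\A$, call a central projection $z\in M(\A)$ \emph{exceptional} if
$z\A=z_1\A\oplus\cdots\oplus z_n\A$ with $n\ge0$ and each summand $z_l\A$
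elementary. In that case
\[
\tau_z(W)=(1-z)W\oplus_\infty\tau(z_1W)\oplus_\infty\cdots
\oplus_\infty\tau(z_nW)
\]
is a linear self-equivalence of $\OM{\A}$, with $\tau_z^2\cong Id$ and
$\tau_0=Id$.

Here is the main theorem, which is proved in \S2 and \S3.

\begin{theorem}\label{main}
Let $\A$ and $\B$ be C$^*$-algebras.
\begin{enumerate}
\item[(i)] $\A$ and $\B$ are strongly Morita equivalent if and only if there
is a linear equivalence $F:\OM{\A}\to\OM{\B}$.
\item[(ii)] For every such $F$ there is an exceptional projection $z$ with
\[
F\cong Y\otimes_{h\A}\tau_z(-),\qquad Y=F\tau_z(\A).
\]
Here $Y$ is a $\B$-$\A$-bimodule whose right action is nondegenerate and
completely bounded on $Y\otimes_h\A$. The functor $F$ is completely bounded on
each space of morphisms if and only if $z=0$. In particular, if $\A$ has no
elementary direct summand, then this is automatic and
$F\cong F(\A)\otimes_{h\A}-$.
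\item[(iii)] If $F$ is contractive, then either $F$ is completely contractive,
or $\A$ is elementary and $F\tau$ is completely contractive. Accordingly $F$
is completely isometrically isomorphic to $Y\otimes_{h\A}-$ or to
$Y\otimes_{h\A}\tau(-)$, for a strong Morita equivalence bimodule $Y$.
\end{enumerate}
\end{theorem}

\medskip
\noindent{\bf Remark 1).}
The transpositions cannot be left out. A functor $Y\otimes_{h\A}-$ is
completely contractive on morphisms, because the canonical map
$Y\otimes_hM_n(W)\to M_n(Y\otimes_hW)$ is. So it is never isomorphic to
$\tau_z$ with $z\ne0$. The transpositions also show why a new method is
needed. The proof in \cite{Bl} establishes that $F$ preserves Hilbert modules,
and then that $F(\A)$ is a C$^*$-module. Both assertions fail for $\tau$, which
interchanges $\K(\ell^2)$ and the Hilbert--Schmidt class.

\medskip
\noindent{\bf Remark 2).}
The difficult implication in (i) does not depend on operator spaces. Call a
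category of $\A$-modules \emph{admissible} if it is one of the following:
\begin{enumerate}
\item[(a)] a full subcategory of $\OM{\A}$ containing $\A$ and the Hilbert
modules;
\item[(b)] such a class of objects, with all bounded module maps as morphisms;
\item[(c)] all nondegenerate left Banach $\A$-modules, with all bounded module
maps.
\end{enumerate}
We shall prove that \emph{a linear equivalence between an admissible category
over $\A$ and an admissible category over $\B$ implies strong Morita
equivalence}. We claim no converse for (b) or (c); see \cite[Remark 3]{Bl}.
Corollary \ref{abstract} describes what happens if linearity is dropped too.

\medskip
\noindent{\bf Remark 3).}
Beer \cite{Be} proved that unital C$^*$-algebras which are Morita equivalent as
rings are strongly Morita equivalent. Without units, Ara \cite{Ar}
characterized strong Morita equivalence by Morita equivalence of the Pedersen
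ideals as rings \emph{with involution}. Blecher, Muhly and Paulsen \cite{BMP}
characterized it by completely contractive Morita contexts in which the
approximate identities factor contractively. Theorem \ref{banach} below needs
only a bounded context whose pairings have dense span. It shows that for
C$^*$-algebras Lafforgue's Morita equivalence of Banach algebras
(see \cite{Pa} or \cite[\S2]{CDW}) is the same as Rieffel's. We have not
found this in the literature either.

\medskip
\noindent{\bf Remark 4).}
Several ideas below have earlier sources. Lemmas \ref{basic}(a) and
\ref{context} adapt arguments from \cite{Bl} and from pure algebra. Proposition
\ref{root} is a bimodule analogue of the results of Gardner \cite{Ga} and
Okayasu \cite{Ok} on isomorphisms of C$^*$-algebras, where one takes powers of a
positive invertible operator normalizing the algebra. Passing from integer to
complex powers by a uniqueness theorem of Carlson type is a classical device.
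Proposition \ref{split} is in the spirit of the characterizations of row and
column spaces, and of their direct sums, in \cite{Ro,Oi,PS}. The dichotomy
it leads to recalls Kadison's theorem on isometries \cite{Kad}. Blecher's
theorem itself is used only for the last sentence of (iii).

\section{Preliminary lemmas}

For a finite sequence $(x_k)$ of matrices over an operator space, $\row(x_k)$
and $\col(x_k)$ are the norms of the block row and the block column with these
entries. Linear maps act on matrices entrywise. The signs $\lesssim$ and
$\approx$ hide constants which may depend on the functor and on the modules and
maps that have been fixed, but not on the sizes of matrices or the lengths of
sequences. We often use that, for matrix units $e_{jk}$ and $1\le k\le n$,
\begin{equation}\label{test}
\row(e_{k1}\otimes x)=\|x\|,\qquad \col(e_{k1}\otimes x)=\sqrt n\,\|x\|,
\end{equation}
and that the two values are interchanged for $e_{1k}\otimes x$.

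For $w$ in a module $W$, let $r_w:\A\to W$ be the map $a\mapsto aw$. Note that
$Tr_w=r_{Tw}$ for every module map $T$ defined on $W$.

\begin{lemma}\label{basic}
The following hold in $\OM{\A}$.
\begin{enumerate}
\item[(a)] The map $w\mapsto r_w$ is a complete isometry $W\to\Hom(\A,W)$.
\item[(b)] Every natural endomorphism of the identity functor is
multiplication by a central element of $M(\A)$.
\item[(c)] If $U_{ik}\in\Hom(V,\A)$ and $S_{kj}\in\Hom(\A,W)$, then
\[
\Big\|\Big[\sum_kS_{kj}U_{ik}\Big]_{ij}\Big\|\le\|[U_{ik}]\|\,\|[S_{kj}]\|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because the action is completely contractive and
$e_\alpha w\to w$. If $(s_W)$ is natural, then $s_\A$ commutes with all $r_a$.
It is thus a bimodule map, and so is multiplication by a central multiplier
$q$. Then $s_W(aw)=r_ws_\A(a)=qaw$, which gives (b). For (c), let $[v_{pq}]$ be
a matrix over $V$. We have
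\[
\sum_kS_{kj}U_{ik}(v_{pq})=\lim_\alpha\sum_kU_{ik}(v_{pq})\,S_{kj}(e_\alpha).
\]
The sums on the right are the entries of the product of the matrix
$[U_{ik}(v_{pq})]$ over $\A$ with the matrix $[S_{kj}(e_\alpha)]\otimes I$
over $W$.
\end{proof}

In the next two lemmas $F$ is a linear equivalence from an admissible category
over $\A$ to one over $\B$. In cases (b) and (c) of Remark 2, morphisms carry
the operator norm.

\begin{lemma}\label{cont}
Each map $F:\Hom(V,W)\to\Hom(FV,FW)$ is an isomorphism of Banach spaces.
\end{lemma}

\begin{proof}
Suppose first that the category contains a sum $\widehat W$ of countably many
copies of $W$, either the $c_0$-sum or, if $W$ is a Hilbert module, the Hilbert
sum. Let $\iota_n,\pi_n$ $(n\ge0)$ be the coordinate maps and $\sigma$ the
backward shift. If $F$ were unbounded on every ball about $0$, we could choose
$T_n$ with $\|T_n\|\le2^{-n}$ and $\|F(T_n)\|\ge n^n$ for $n\geq1$. Put
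$T=\sum_n\iota_nT_n$. Then $T_n=\pi_0\sigma^nT$, so
\[
n^n\le\|F(\pi_0)\|\,\|F(\sigma)\|^n\,\|F(T)\|\qquad(n\ge1),
\]
which is absurd. Thus $F$ is continuous on $\Hom(V,W)$. So far only additivity
of $F$ was needed.

In the remaining cases $W$ lies in some $I(L,H)$, and the morphisms
$S:W\to H$ of the form $w\mapsto w\zeta$ separate its points. If $T_n\to0$ and
$F(T_n)\to F(T)$, the first paragraph gives $F(ST)=\lim F(ST_n)=0$ for each such
$S$. Hence $T=0$. The closed graph and open mapping theorems finish the proof.
\end{proof}

A \emph{Banach context} for $\A$ and $\B$ consists of a Banach
$\A$-$\B$-bimodule $\X$ and a Banach $\B$-$\A$-bimodule $\Y$, with bounded
actions, and bounded bilinear products $\X\times\Y\to\A$ and $\Y\times\X\to\B$.
We require that
$\left(\begin{smallmatrix}\A&\X\\ \Y&\B\end{smallmatrix}\right)$ be an
associative algebra, and that $[\X\Y]=\A$ and $[\Y\X]=\B$. The involutions play
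no part in this definition.

\begin{lemma}\label{context}
There is a Banach context for $\A$ and $\B$. Moreover, let $X$ be an object
with an isomorphism $\omega:FX\to\B$. Then for all $a$ in a dense two-sided
ideal of $\A$, the map $r_a$ is a finite sum $\sum_lv_lu_l$ with
$u_l\in\Hom(\A,X)$ and $v_l\in\Hom(X,\A)$.
\end{lemma}

\begin{proof}
Write $S\cdot T$ for the composition $TS$. Identify $a\in\A$ with $r_a$, and
$b\in\B$ with the endomorphism of $X$ which $F$ sends to
$\omega^{-1}r_b\omega$. By Lemma \ref{cont}, this embeds $\A$ and $\B$
bicontinuously as closed subalgebras of $\Hom(\A,\A)$ and $\Hom(X,X)$, for the
product just defined. They are right ideals, because $Tr_a=r_{Ta}$ and
likewise over $\B$. Put
\[
\X=[\A\cdot\Hom(\A,X)],\qquad \Y=[\B\cdot\Hom(X,\A)].
\]
These are bimodules with $\X\cdot\Y\subset\A$ and $\Y\cdot\X\subset\B$. The
linear spans of these two sets are two-sided ideals, and it remains to prove
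that they are dense.

If $T:X\to W$ is nonzero, then $a\cdot r_x\cdot T=r_{aTx}\ne0$ for some $a$ and
$x$. So $u\cdot T\ne0$ for some $u\in\X$. The same argument over $\B$,
transported by $F$, shows that for nonzero $T:\A\to W$ there is $v\in\Y$ with
$v\cdot T\ne0$. Now if $[\X\cdot\Y]\neq\A$, this ideal annihilates a nonzero
vector $\xi$ in some Hilbert module. Choose $v$, and then $u$, with
$u\cdot v\cdot r_\xi\ne0$. This morphism equals $r_{(u\cdot v)\xi}=0$, a
contradiction. Symmetrically, $[\Y\cdot\X]=\B$.
\end{proof}

We now show how to make a context selfadjoint. In the next proposition the
failure of $\X$ to be an equivalence bimodule is measured by the
$\A$-bimodule $P=[\X\X^*]$. We correct $\X$ by constructing ``$P^{-1/2}$''.

\begin{proposition}\label{root}
Let $\A\subset B(H)$ and $\B\subset B(K)$ be C$^*$-subalgebras. Let
$\X\subset B(K,H)$ be an $\A$-$\B$-bimodule and $\Y\subset B(H,K)$ a
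$\B$-$\A$-bimodule, with $[\X\Y]=\A$ and $[\Y\X]=\B$. Then $\A$ and $\B$ are
strongly Morita equivalent.
\end{proposition}

\begin{proof}
Since $[\Y\A\X]=[\Y\X\Y\X]=\B$, we may replace $\X$ by $[\A\X]$ and $\Y$ by
$[\Y\A]$. Then $P=[\X\X^*]$ and $Q=[\Y^*\Y]$ are selfadjoint nondegenerate
$\A$-bimodules. By polarization, each is the closed span of its positive
elements. Also
\[
[PQ]=[\X(\Y\X)^*\Y]=[\X\B\Y]=\A,
\]
and $[QP]=\A$ on taking adjoints. By cancelling adjacent factors, we see that a
product with equally many factors from $P$ and from $Q$ lies in $\A$.

Let $h_1,\dots,h_r$ $(r\ge1)$ be a list of positive contractions, each chosen
from $P$ or from $Q$. Its \emph{degree} is the number chosen from $P$ minus the
number chosen from $Q$. Suppose that the degree is $0$. The function
\[
f(\lambda)=h_1^\lambda h_2^\lambda\cdots h_r^\lambda\qquad
(\operatorname{Re}\lambda>0),
\]
where $0^\lambda=0$, is norm holomorphic and bounded by $1$. We have just seen
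that $f(n)\in\A$ for $n=1,2,\dots$. A bounded holomorphic scalar function on
the right half-plane which vanishes at the positive integers is zero, since
these points violate the Blaschke condition. Applying this to $\varphi\circ f$,
for every $\varphi\in B(H)^*$ annihilating $\A$, gives $f(1/2)\in\A$.

Let $D_k$ be the closed span of the products $h_1^{1/2}\cdots h_r^{1/2}$ over
all lists of degree $k$. Clearly $D_jD_k\subset D_{j+k}$ and $D_k^*=D_k$, while
$P\subset[D_1D_1]$ and $Q\subset[D_{-1}D_{-1}]$. The last paragraph shows that
$D_0\subset\A$. On the other hand
$\A=[QP]\subset[D_{-1}(D_{-1}D_2)]\subset[D_{-1}D_1]$. Therefore
\[
D_0=[D_{-1}D_1]=[D_1D_{-1}]=\A .
\]
For positive $h$ in $P$ or $Q$ we have
$\|h^{1/2}(1-e_\alpha)\|^2\le\|h(1-e_\alpha)\|\to0$, so $D_k=[D_k\A]$. Hence
$D_2=[D_2QP]\subset[\A P]=P$, and similarly $D_{-2}\subset Q$. It follows that
$[D_1D_1]=P$ and $[D_{-1}D_{-1}]=Q$.

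Set $\mathcal Z=[D_{-1}\X]$. This is an $\A$-$\B$-bimodule, and
\[
[\mathcal Z\mathcal Z^*]=[D_{-1}D_1D_1D_{-1}]=\A,\qquad
[\mathcal Z^*\mathcal Z]=[\X^*Q\X]=[(\Y\X)^*\Y\X]=\B.\qedhere
\]
\end{proof}

\begin{theorem}\label{banach}
Two C$^*$-algebras which admit a Banach context are strongly Morita equivalent.
\end{theorem}

\begin{proof}
We represent the context on Hilbert spaces. Recall that irreducible
$*$-representations are algebraically irreducible, and that every algebraically
irreducible module over a C$^*$-algebra is isomorphic to one of them
\cite[\S\S2.8, 2.9]{Di}.

Fix an irreducible representation $\pi$ of $\A$ on $H$, and a unit vector
$\xi\in H$. Let
\[
N=\{y\in\Y:\pi(xy)\xi=0\text{ for all }x\in\X\},\qquad K=\Y/N .
\]
Then $K$ is a nonzero Banach $\B$-module. Write $\dot y$ for the class of $y$.
If $\dot y\ne0$, algebraic irreducibility gives $x$ with $\pi(xy)\xi=\xi$, and
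then $(y'x)\dot y=\dot y'$ for every $y'\in\Y$. So $K$ is algebraically
irreducible. It therefore has a Hilbert space norm for which $\B$ acts by an
irreducible $*$-representation $\sigma$. This norm is equivalent to the quotient
norm, because $b\mapsto b\dot y$ is a bounded surjection for both.

Define $\Psi(x):K\to H$ and $\Phi(y):H\to K$ by
\[
\Psi(x)\dot y=\pi(xy)\xi,\qquad \Phi(y)\pi(a)\xi=ya+N .
\]
Both are well defined, by the definition of $N$. Since $a\mapsto\pi(a)\xi$ is an
open map onto $H$, we obtain bounded bimodule maps $\Psi:\X\to B(K,H)$ and
$\Phi:\Y\to B(H,K)$. Directly from the definitions,
\[
\Psi(x)\Phi(y)=\pi(xy),\qquad\Phi(y)\Psi(x)=\sigma(yx).
\]
Choose $c$ with $\|xby\|\le c\|x\|\|b\|\|y\|$ for all $x,b,y$. Using rank one
operators, and then Kaplansky's density theorem, we get
\[
\|\Psi(x)\|\,\|\Phi(y)\|=\sup_{T\in B(K),\,\|T\|\le1}\|\Psi(x)T\Phi(y)\|
=\sup_{\|b\|\le1}\|\pi(xby)\|\le c\|x\|\|y\|.
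\]
After multiplying $\Psi$ and $\Phi$ by reciprocal positive scalars, both have
norm at most $\sqrt c$. This bound does not depend on $\pi$.

We can therefore form the direct sums of $\pi,\sigma,\Psi$ and $\Phi$ over the
pure states of $\A$. The sum of the $\pi$'s is faithful. If every $\sigma$
annihilates $b$, then $\X b\Y=0$, so $\B b\B=0$ and $b=0$. Now apply Proposition
\ref{root}.
\end{proof}

The rest of this section prepares for parts (ii) and (iii). An
\emph{embedding} is a morphism of operator modules which is a complete
isomorphism onto its range. Wittstock's extension theorem
\cite[Theorem 3.6.2]{BLM} says that a completely bounded module map from a
submodule of an operator module $V$ into $B(L,H)$, with $H$ a Hilbert module,
extends to such a map on $V$ with the same norm. As $V$ is nondegenerate, the
extension takes values in $I(L,H)$. Thus standard modules are injective.

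\begin{lemma}\label{emb}
A linear equivalence $F:\OM{\A}\to\OM{\B}$ preserves embeddings. If $W$ is
standard, then there are a standard $\B$-module $J$ and morphisms
$\kappa:FW\to J$ and $\kappa':J\to FW$ with $\kappa'\kappa=1$.
\end{lemma}

\begin{proof}
The categorical kernel of a morphism is the inclusion of its null space, and
every closed submodule is the null space of a quotient map. So the embeddings
are exactly the kernels, which any equivalence preserves. Let $\kappa$ be a
complete isometry of $FW$ into a standard module, and let $G$ be a
quasi-inverse of $F$. Then $G(\kappa)$ is an embedding of $GFW\cong W$, so it has
a left inverse by injectivity. Since $G$ is full and faithful, so does $\kappa$.
\end{proof}

We need two facts about independent uniform signs $\varepsilon_{jk}$,
$1\le j,k\le n$. The first is that the matrix $\varepsilon=[\varepsilon_{jk}]$
satisfies $\E\|\varepsilon\|\le c_0\sqrt n$ \cite[\S4.4]{Ve}. The second is the
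dual form of the noncommutative Khintchine inequality \cite{LP,HM}: for any
operators $u_{jk}\in B(L,K)$ there is a $B(L,K)$-valued function $\phi$ of the
signs with
\begin{equation}\label{khin}
\E(\varepsilon_{kj}\phi)=u_{jk},\qquad
\sup_\varepsilon\|\phi(\varepsilon)\|\le c_0\max\{\row(u_{jk}),\col(u_{jk})\}.
\end{equation}
Here the row and the column have length $n^2$, and $c_0$ is an absolute constant.

\begin{proposition}\label{split}
Let $E\in\OM{\B}$ and let $J=I(L,K)$ be a standard $\B$-module. Let
$i_k:E\to J$ and $p_k:J\to E$ $(k\ge1)$ be morphisms with
$p_ji_k=\delta_{jk}1$. Suppose that $\hat g=\sum g_{jk}i_jp_k$ satisfies
$\|\hat g\|\lesssim\|g\|$ for finite scalar matrices $g$.
\begin{enumerate}
\item[(a)] If a morphism $T:V\to E$ satisfies
$\|\sum i_kTv_k\|\lesssim\min\{\row(v_k),\col(v_k)\}$ for matrices $v_k$ over
$V$, then $T=0$.
\item[(b)] There is an idempotent $s\in\Hom(E,E)$ such that
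$\|\sum i_kx_k\|\approx\row(x_k)$ for matrices $x_k$ over $sE$, and
$\|\sum i_kx_k\|\approx\col(x_k)$ for matrices $x_k$ over $(1-s)E$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\rho_n:E\to R_n(J)$ and $\gamma_n:E\to C_n(J)$ send $x$ to the row,
respectively the column, with entries $n^{-1/2}i_jx$, $j\le n$. We claim that for
$x_1,\dots,x_n\in M_m(E)$,
\begin{equation}\label{lower}
\max\{\row(\rho_nx_k),\col(\gamma_nx_k)\}\lesssim\Big\|\sum i_kx_k\Big\|.
\end{equation}
Let $g$ be a uniformly random signed $n\times n$ permutation matrix, so that
$\E(g_{jk}g_{j'k'})=\delta_{jj'}\delta_{kk'}/n$. The operator
$w=\hat g(\sum i_kx_k)=\sum g_{jk}i_jx_k$ has norm $\lesssim\|\sum i_kx_k\|$.
The norms of $\E(ww^*)$ and $\E(w^*w)$ are the squares of the two terms on the
left of (\ref{lower}), which proves the claim. In particular
$\|\rho_n\|,\|\gamma_n\|\lesssim1$.

Let $\Delta$ be the diagonal submodule of $R_{n^2}(J)\oplus_\infty C_{n^2}(J)$,
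and define $\Theta:\Delta\to J$ by
\[
\Theta(u)=n^{-1/2}\sum_{j,k\le n}i_kp_ju_{jk}.
\]
Given $u\in M_m(\Delta)$, choose $\phi$ as in (\ref{khin}), with values in
$M_m(B(L,K))$. Then $f_\beta\phi$ takes values in $M_m(J)$, and
$\Theta(f_\beta u)=n^{-1/2}\E\,\hat\varepsilon(f_\beta\phi(\varepsilon))$. The
norm of this is $\lesssim n^{-1/2}\E\|\varepsilon\|\,\|u\|\lesssim\|u\|$.
Passing to the limit in $\beta$ gives $\|\Theta\|\lesssim1$. For
$u_{jk}=n^{-1/2}i_jx_k$ we have $\Theta(u)=\sum i_kx_k$, so the reverse of
(\ref{lower}) also holds. Since $x=p_1i_1x$, it follows that
\begin{equation}\label{one}
\|x\|\lesssim\|\rho_nx\|+\|\gamma_nx\|\qquad(x\in M_m(E)).
\end{equation}

For $T:V\to E$, let $\RR_n(T)$ and $\CC_n(T)$ be the completely bounded norms of
$(v_k)\mapsto\sum i_kTv_k$ on $R_n(V)$ and on $C_n(V)$. These are continuous
seminorms in $T$, and they increase with $n$. Taking $x_k=e_{k1}\otimes Tv$ and
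$x_k=e_{1k}\otimes Tv$ in (\ref{lower}), and using (\ref{test}), we find
\begin{equation}\label{small}
\|\gamma_nT\|\lesssim n^{-1/2}\RR_n(T),\qquad
\|\rho_nT\|\lesssim n^{-1/2}\CC_n(T).
\end{equation}
Together with (\ref{one}) this gives
\begin{equation}\label{both}
\|T\|\lesssim n^{-1/2}\big(\RR_n(T)+\CC_n(T)\big),
\end{equation}
with a constant independent of $T$. This proves (a).

Since $J$ is injective, $\Theta$ extends with the same norm to
$R_{n^2}(J)\oplus_\infty C_{n^2}(J)$. Restrict the extension to the two
summands, and compose with $\rho_n$ and $\gamma_n$ in each coordinate. We obtain
morphisms $\theta:R_n(E)\to J$ and $\theta':C_n(E)\to J$ of norm $\lesssim1$,
whose coordinates $\theta_k,\theta'_k:E\to J$ satisfy $\theta_k+\theta'_k=i_k$.
Put
\[
s_n=\frac1n\sum_{j\le n}p_j\theta_j,\qquad\text{so that}\qquad
1-s_n=\frac1n\sum_{j\le n}p_j\theta'_j .
\]
A signed permutation $g$ acts completely isometrically on $R_n(E)$ and $C_n(E)$
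by $(gx)_j=\sum_kg_{jk}x_k$. The average over $g$ of
$\widehat{g^t}\circ\theta\circ g$ is the map $(x_k)\mapsto\sum i_ks_nx_k$. Hence
$\RR_n(s_n)\lesssim1$, and in the same way $\CC_n(1-s_n)\lesssim1$.

For $n'\ge n$, both $\RR_n$ and $\CC_n$ are therefore $\lesssim1$ at
$s_{n'}-s_n=(1-s_n)-(1-s_{n'})$. By (\ref{both}), $(s_n)$ is a Cauchy sequence.
Its limit $s$ satisfies $\RR_n(s)\lesssim1$ and $\CC_n(1-s)\lesssim1$. Part (a)
applies to $s(1-s)=(1-s)s$, so $s$ is idempotent. We now have the upper
estimates in (b).

By (\ref{small}), $\|\gamma_ns\|\to0$. So for all large $n$, (\ref{one}) gives
$\|x\|\lesssim\|\rho_nx\|$ for matrices $x$ over $sE$. Pad a given sequence
$(x_k)$ over $sE$ with zeros to such a length $n$. Then
$\row(x_k)\lesssim\row(\rho_nx_k)\lesssim\|\sum i_kx_k\|$ by (\ref{lower}). The
argument for $(1-s)E$ is the same, with $\rho_n$ and $\gamma_n$ interchanged.
\end{proof}

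\section{Completion of the proof of the main theorem}

Lemma \ref{context} and Theorem \ref{banach} prove the assertion in Remark 2.
With the converse quoted in \S1, they prove Theorem \ref{main}(i).

From now on $F:\OM{\A}\to\OM{\B}$ is a linear equivalence, and
$\omega:FX\to\B$ is an isomorphism. We first determine what $F$ does to matrix
norms.

\begin{proposition}\label{dich}
There is a central projection $z\in M(\A)$ such that, for any fixed $V,W$ and
all matrices $[T_{jk}]$ over $\Hom(V,W)$,
\[
\|[F(T_{jk})]\|\approx
\begin{cases}
\|[T_{jk}]\|&\text{if all $T_{jk}$ map into $(1-z)W$},\\
\|[T_{kj}]\|&\text{if all $T_{jk}$ map into $zW$}.
\end{cases}
\]
\end{proposition}

\begin{proof}
Let $Z$ be either $R$ or $C$, the row or column space over $\ell^2$. Put
$Z(W)=Z\otimes_{\min}W$, with coordinate maps $\iota_k$ and $\pi_k$. For a finite
sequence of matrices $x_k$ over $FW$, set
\[
N_Z(x_k)=\Big\|\sum F(\iota_k)x_k\Big\|,
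\]
the norm being that of a matrix over $F(Z(W))$. If $S:W\to W'$ is a morphism,
then $\iota_kS=Z(S)\iota_k$, and so $N_Z(F(S)x_k)\lesssim N_Z(x_k)$. If $S$ is an
embedding then so is $F(Z(S))$, and the two sides are equivalent.

Say that $T:V\to W$ has \emph{row type} if $N_Z(F(T)v_k)\lesssim\row(v_k)$ for
matrices $v_k$ over $FV$, and define \emph{column type} similarly. Each type is
preserved by linear combinations, and by composition with any morphism on
either side.

Suppose that $W=I(L,H)$ is standard. Then $Z(W)$ is a submodule of the standard
module
\[
\widetilde W=I(L\otimes\ell^2,H)\ \text{ if }Z=R,\qquad
\widetilde W=I(L,H\otimes\ell^2)\ \text{ if }Z=C.
\]
The $\pi_k$ are defined on all of $\widetilde W$, where
$\|\sum g_{jk}\iota_j\pi_k\|\le\|g\|$. Take $\kappa,\kappa'$ for $\widetilde W$
as in Lemma \ref{emb}. By Lemma \ref{cont}, Proposition \ref{split} applies to
$E=FW$, $i_k=\kappa F(\iota_k)$ and $p_k=F(\pi_k)\kappa'$. Also
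$N_Z(x_k)\approx\|\sum i_kx_k\|$. Part (a) shows that a morphism into $W$ having
both types is zero. Since every module embeds in a standard one, the same is
true of all morphisms. Part (b) gives an idempotent $s_W$ of row type, with
$F(s_W)=s$, such that $1-s_W$ has column type.

Now let $W$ be a closed submodule of a standard module $I$, with inclusion $j$
and quotient map $p:I\to I/W$. The morphism $ps_Ij=-p(1-s_I)j$ has both types, so
it vanishes. Thus $s_I$ restricts to an idempotent $s_W$ on $W$. As $j$ is an
embedding, $s_W$ has row type and $1-s_W$ has column type. For any $T:V\to W$,
\[
Ts_V-s_WT=(1-s_W)T-T(1-s_V)
\]
has both types, and vanishes too. By Lemma \ref{basic}(b), $s_W$ is
multiplication by a central projection $q_Z$ which does not depend on $W$.
Proposition \ref{split}(b), applied to $FI$, now gives
\begin{equation}\label{NZ}
N_Z\approx\row\ \text{ on $FW$ if }W=q_ZW,\qquad
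N_Z\approx\col\ \text{ on $FW$ if }q_ZW=0.
\end{equation}

For $T_k\in\Hom(V,W)$, Lemma \ref{cont} gives
\[
\Big\|\sum\iota_kT_k\Big\|\approx\Big\|\sum F(\iota_k)F(T_k)\Big\|
=\sup_vN_Z(F(T_k)v),
\]
where $v$ runs over the contractive matrices over $FV$. The left side is
$\row(T_k)$ if $Z=R$, and $\col(T_k)$ if $Z=C$. Let $W$ be $q_Rq_C\A$ or
$(1-q_R)(1-q_C)\A$. Then $N_R\approx N_C$ on $FW$, so $\row\approx\col$ on
$\Hom(R(W),W)$. But for any nonzero $W$, by (\ref{test}), the coordinate maps of
$R(W)$ satisfy
\begin{equation}\label{pi}
\row(\pi_1,\dots,\pi_n)=1,\qquad\col(\pi_1,\dots,\pi_n)\ge\sqrt n .
\end{equation}
So both modules are zero, which means that $q_C=1-q_R$. Call this projection $z$.

Finally, $\|[T_{jk}]\|$ is the norm of
$\sum\iota^R_k\iota^C_jT_{jk}:V\to R(C(W))$. If $zW=0$, we apply (\ref{NZ}) first
to $C(W)$ and then to $W$. For matrices $x_{jk}$ over $FW$ this gives
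\[
\Big\|\sum_{j,k}F(\iota_k^R\iota_j^C)x_{jk}\Big\|
\approx\row_k\Big(\sum_jF(\iota^C_j)x_{jk}\Big)\approx\|[x_{jk}]\|.
\]
If $zW=W$, rows and columns are interchanged at both steps, and the result is
$\|[x_{kj}]\|$. Put $x_{jk}=F(T_{jk})v$, take the supremum over $v$, and use Lemma
\ref{cont}. For general $W$, apply these two cases to $(1-z)W$ and $zW$, and use
that $F$ preserves embeddings.
\end{proof}

\begin{lemma}\label{exc}
The projection $z$ is exceptional.
\end{lemma}

\begin{proof}
Let $H$ be the universal Hilbert $\A$-module. If $\xi_1,\dots,\xi_n\in zH$ are
orthonormal, then $\row(\xi_k)=1$ and $\|\sum\xi_k\|=\sqrt n$. Hence
\begin{equation}\label{xi}
\col(F(r_{\xi_k}))\approx1,\qquad\Big\|\sum F(r_{\xi_k})\Big\|\approx\sqrt n .
\end{equation}

Let $c\in z\A$ be positive and let $\delta>0$. We claim that the hereditary
subalgebra $D$ generated by $(c-\delta)_+$ is finite dimensional. Let $a=h(c)$,
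where $h\geq0$ is continuous, has compact support in $(0,\infty)$, and equals $1$
on $[\delta,\|c\|]$. Then $a$ acts as a unit on $D$. It lies in the Pedersen
ideal, which is contained in every dense two-sided ideal
\cite[Theorem 5.6.1]{Pe}. So $r_a=\sum_lv_lu_l$ as in Lemma \ref{context}.

If $D$ is infinite dimensional, it contains an infinite sequence of pairwise
orthogonal positive elements $a_k$ of norm one. Choose unit vectors
$\xi_k\in H$ with $a_k\xi_k=\xi_k$. They are orthonormal and lie in $zH$, and
\[
\sum_{k\le n}r_{\xi_k}=\sum_{k\le n}r_{\xi_k}r_ar_{a_k}
=\sum_l\sum_{k\le n}(r_{\xi_k}v_l)(u_lr_{a_k}).
\]
For each of the finitely many $l$, apply Lemma \ref{basic}(c) over $\B$ to the
column with entries $F(r_{\xi_k}v_l)\omega^{-1}$ and the row with entries
$\omega F(u_lr_{a_k})$. We get
\[
\sqrt n\lesssim\row(F(r_{a_k}))\col(F(r_{\xi_k}))\approx\col(a_k)=1
\]
for all $n$. This contradiction proves the claim.

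It follows that $z\A$ is the closed span of its projections $p$ with
$p\A p=\C p$. The closed ideal generated by such a nonzero $p$ is isomorphic to
$\K(\A p)$, where $\A p$ is a Hilbert space. These ideals are simple, so distinct
ones are orthogonal. Thus $z\A$ is a $c_0$-sum of elementary algebras.

Let $z_1,\dots,z_n\in M(\A)$ be the central projections of $n$ distinct
summands. By Lemma \ref{basic}(b), $F$ carries multiplication by $z_k$ to
multiplication by a central projection $z_k'\in M(\B)$, and the $z'_k$ are
pairwise orthogonal. For unit vectors $\xi_k\in z_kH$ we therefore have
\begin{equation}\label{fin}
\Big\|\sum F(r_{\xi_k})\Big\|=\Big\|\sum z'_kF(r_{\xi_k})\Big\|
\le\col(F(r_{\xi_k})).
\end{equation}
By (\ref{xi}), $n$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
By Proposition \ref{dich} and (\ref{pi}), $F$ is completely bounded on all spaces
of morphisms exactly when $z=0$. By Proposition \ref{dich} and Lemma \ref{exc},
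$F\tau_z$ is defined and is a complete isomorphism on each space of morphisms.
Since $\tau_z^2\cong Id$, we may replace $F$ by $F\tau_z$, choosing $X$ and
$\omega$ afresh. We must then show that $F\cong Y\otimes_{h\A}-$, where $Y=F(\A)$
has the right action $ya=F(r_a)y$.

For $y\in Y$, define $U_y\in\Hom(X,\A)$ by $F(U_y)=r_y\omega$. The map
$y\mapsto U_y$ is completely bounded, and $F(r_wU_y)=r_{F(r_w)y}\,\omega$ for
$w\in W$. By Lemma \ref{basic}(a) and (c),
\[
\Big\|\Big[\sum_kF(r_{w_{kj}})y_{ik}\Big]\Big\|
\approx\Big\|\Big[\sum_kr_{w_{kj}}U_{y_{ik}}\Big]\Big\|
\lesssim\|[y_{ik}]\|\,\|[w_{kj}]\|.
\]
Also $F(r_w)(ya)=F(r_{aw})y$. Hence
\[
\mu_W:Y\otimes_{h\A}W\to FW,\qquad y\otimes w\mapsto F(r_w)y,
\]
is a morphism in $\OM{\B}$, and it is natural in $W$. It is an epimorphism.
Indeed, every object is isomorphic to some $FV$, and if $F(S)\mu_W=0$ then
$Sr_w=0$ for all $w$, so $S=0$.

To find a left inverse, choose an isomorphism $\eta:Y\otimes_{h\A}W\to FV$. For
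$w\in W$, define $S_w\in\Hom(\A,V)$ by $F(S_w)y=\eta(y\otimes w)$. The map
$w\mapsto S_w$ is completely bounded, and $S_{aw}=S_wr_a=r_{S_w(a)}$. Since $W$ is
nondegenerate, Lemma \ref{basic}(a) shows that $S_w=r_{Tw}$ for a completely
bounded map $T:W\to V$. It is a module map, since
$r_{T(aw)}=r_{Tw}r_a=r_{aTw}$. Now
\[
F(T)\mu_W(y\otimes w)=F(r_{Tw})y=\eta(y\otimes w).
\]
So the epimorphism $\mu_W$ has the left inverse $\eta^{-1}F(T)$, and it is an
isomorphism. The case $W=\A$ gives the assertions about the right action on $Y$.
\end{proof}

For the last part, recall that a \emph{TRO} is a closed space of operators which
is closed under the product $xy^*w$. Standard modules are TROs. The range of a
completely contractive idempotent on a TRO is completely isometric to a TRO
(Youngson's theorem), and a surjective complete isometry between TROs preserves
the product. Both facts are in \cite[\S4.4]{BLM}.

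\begin{proof}[Proof of Theorem \ref{main}(iii)]
Here $F$ and $G$ are isometric on morphisms, since
$\|T\|=\|GF(T)\|\le\|F(T)\|\le\|T\|$, and symmetrically. They preserve complete
isometries, because a morphism $j$ on $W$ is a complete isometry if and only if
$\|jT\|=\|T\|$ for all morphisms $T$ into $W$. To see that this condition is
sufficient, take $w\in M_n(W)=CB(M_n^*,W)$, and define
$T_w:\A\otimes_hM_n^*\to W$ by $T_w(a\otimes\varphi)=a\,w(\varphi)$. Then
$\|T_w\|=\|w\|$ and $jT_w=T_{jw}$.

Fix $Z$, a standard module $W$, and $\widetilde W,E,s$ as in the proof of
Proposition \ref{dich}. In the proof of Lemma \ref{emb}, $G(\kappa)$ is now a
complete isometry, so $\kappa'$ can be chosen completely contractive. We may
therefore regard $F\widetilde W$ as a TRO. Drop $\kappa$ and $\kappa'$, and write
$i_k=F(\iota_k):E\to F\widetilde W$ and $p_k=F(\pi_k)$. The $i_k$ are complete
isometries, and $N_Z(x_k)=\|\sum i_kx_k\|$ exactly. A unitary $g$ of $\ell^2$ which
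moves only finitely many coordinates acts completely isometrically on
$\widetilde W$. It thus induces a TRO automorphism of $F\widetilde W$, taking
$i_kx$ to $\sum_jg_{jk}i_jx$.

Let $x\in E$ and $y\in sE$, and put $u_k=(i_1x)(i_ky)^*(i_ky)$ for $k\ge2$. The
automorphism $2i_1p_1-1$ fixes $u_k$, so $u_k\in i_1E$. Permutations fixing the
first coordinate fix $i_1E$ pointwise, so $u_k$ does not depend on $k$. By
Proposition \ref{split}(b) and (\ref{test}),
\[
n\|u_2\|\le\|x\|\,\Big\|\sum_{k=2}^{n+1}(i_ky)^*(i_ky)\Big\|
=\|x\|\,\Big\|\sum_{k=2}^{n+1}i_k(e_{k1}\otimes y)\Big\|^2
\lesssim\|x\|\|y\|^2 .
\]
Hence $u_2=0$, or equivalently $(i_1x)(i_2y)^*=0$. Automorphisms preserve this
relation. Permutations give $(i_jx)(i_ky)^*=0$ for $j\ne k$, and a suitable
unitary in the coordinates $1,k$ gives $(i_1x+i_kx)(i_1y-i_ky)^*=0$. Therefore
\begin{equation}\label{tror}
(i_jx)(i_ky)^*=\delta_{jk}(i_1x)(i_1y)^*\qquad(x\in E,\ y\in sE).
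\end{equation}
The same argument, starting from $(i_ky)(i_ky)^*(i_1x)$, gives
\begin{equation}\label{troc}
(i_ky)^*(i_jx)=\delta_{jk}(i_1y)^*(i_1x)\qquad(x\in E,\ y\in(1-s)E).
\end{equation}
By the C$^*$-identity, $N_Z=\row$ for matrices over $sE$, and $N_Z=\col$ for
matrices over $(1-s)E$. Since $F$ is isometric and preserves complete isometries,
(\ref{NZ}), Proposition \ref{dich} and (\ref{xi}) now hold with equality.

We next show that $z$ is $0$ or $1$. Let $x\in(1-s)E$ and $y\in sE$, and
abbreviate $x_k=i_kx$ and $y_k=i_ky$. By (\ref{tror}) and (\ref{troc}),
\[
x_1^*x_1y_1^*=x_1^*x_2y_2^*=0,\qquad x_1^*y_1y_1^*=x_2^*y_2y_1^*=0.
\]
So $x_1y_1^*=0$ and $x_1^*y_1=0$. It follows that $E=sE\oplus_\infty(1-s)E$
completely isometrically. As $F$ is isometric, every morphism $T$ into $W$
satisfies $\|T\|=\max\{\|zT\|,\|(1-z)T\|\}$. Take $W=I(\C,H)=H$, the universal
Hilbert module, and $T=r_\xi$. Then $\|\xi\|=\max\{\|z\xi\|,\|(1-z)\xi\|\}$ for all
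$\xi\in H$, which forces $z=0$ or $z=1$.

If $z=0$, then $F$ is completely isometric on morphisms, and hence so is $G$. If
$z=1$, then (\ref{fin}) reads $\sqrt n\le1$, so $\A$ is elementary. In this case
$F\tau$ and $\tau G$ are completely isometric on morphisms. Blecher's theorem,
applied to $F$ or to $F\tau$, gives the last sentence of (iii).
\end{proof}

Finally we drop linearity. The only new phenomenon is complex conjugation.

\begin{corollary}\label{abstract}
$\OM{\A}$ and $\OM{\B}$ are equivalent as abstract categories if and only if
$\A$ is strongly Morita equivalent to $(1-q)\B\oplus(q\B)^{op}$ for some central
projection $q\in M(\B)$.
\end{corollary}

\begin{proof}
Put $\B_q=(1-q)\B\oplus\overline{q\B}$, and recall that
$\overline{q\B}\cong(q\B)^{op}$. The functor
$\Gamma_q:E\mapsto(1-q)E\oplus_\infty\overline{qE}$ is an equivalence
$\OM{\B}\to\OM{\B_q}$. With Theorem \ref{main}(i), this gives one direction.

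Conversely, any equivalence $F$ between additive categories is additive. By the
first paragraph of the proof of Lemma \ref{cont} it is continuous on morphisms,
hence real linear. The maps $F(i\,1_W)$ determine a natural endomorphism of the
identity of $\OM{\B}$ with square $-1$. By Lemma \ref{basic}(b), there is a
central projection $q$ with $F(iT)=i(1-2q)F(T)$ for all $T$. Then $\Gamma_qF$ is
$\C$-linear, and Theorem \ref{main}(i) applies.
\end{proof}

\medskip
\noindent{\bf Addendum.}
Theorem \ref{main}(i) is special to C$^*$-algebras: the metric hypotheses cannot
be removed from the nonselfadjoint theorem of \cite{Bl2}. Let $\A$ be the span of
$1$ and an idempotent matrix $e$ with $\|e\|>1$. Then $W\mapsto(eW,(1-e)W)$ is a
linear equivalence from the operator $\A$-modules to pairs of operator spaces,
and hence to $\OM{\C^2}$. A strong Morita equivalence in the sense of \cite{BMP}
would give an equivalence which is isometric on morphisms. This is impossible,
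since multiplication by $e$ is a natural idempotent of norm greater than one,
while every natural idempotent on $\OM{\C^2}$ is contractive.

\end{document}
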